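# DEGENERATIONS OF SPLIT RANK TWO BUNDLES AND SMOOTH LIMITS OF COMPLETE INTERSECTION CURVES ON HYPERSURFACES

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification:* Primary 14J60. Secondary 14M10, 14H50, 14J70.

## 1. INTRODUCTION

Let $C_t\subset\mathbb P^3$ be a one parameter family of smooth curves which are complete intersections for $t\neq0$. A question of Peskine asks whether $C_0$ must be a complete intersection. By the Serre correspondence, this is the question whether a direct sum of two line bundles on $\mathbb P^3$ can specialize to an indecomposable vector bundle (see [EH]). In this form it makes sense on any smooth hypersurface.

We solve the problem over $\mathbb C$ for the degenerations that we call *mild*. These are the ones that avoid a certain locus of codimension four, as one would expect on a threefold. We prove that a mild degeneration with indecomposable limit forces Bott vanishing to fail, so that there is none on $\mathbb P^3$ or on the quadric (see Theorem (2.2) and Corollary (2.9)). We then construct one on the Fermat threefold of every degree $d\geq3$ (see Theorem (3.3)). Thus on these threefolds Peskine's question has a negative answer in characteristic zero (see Corollary (3.4)). We do not settle the question on $\mathbb P^3$ in full: the case of degenerations that are not mild is left open.

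On $\mathbb P^2$ indecomposable limits of split bundles exist, and they were studied by Strømme [S]. On $\mathbb P^3$ they exist in positive characteristic, by work of Mohan Kumar [MK], continued with Peterson and Rao [MPR]. Those constructions depend on the Frobenius morphism. In characteristic zero Ellia and Hartshorne [EH] answered the question affirmatively under restrictions on the degrees of the complete intersection. Our hypothesis restricts neither these degrees nor the instability of the limit.

The method is as follows. Comparing the family with the constant family gives a $2\times2$ matrix $M(t)$ whose determinant is a power of $t$. The image of $M(0)$ is spanned by a pair of forms $x=(x_0,x_1)$, and the first order motion of this image is measured by a third form $z$. In the mild case we show that $(x_0:x_1)$ has no indeterminacy on the surface $R=\{z=0\}$, and that its differential is regular there, also in the direction normal to $R$. This produces a line bundle on $R$ whose Chern class lifts to $H^1(R,\Omega^1_X|_R)$. If $H^2(X,\Omega^1_X(-R))=0$, the class is a multiple of the hyperplane class, and a count of degrees gives a contradiction. This use of Chern classes on a surface comes from Ellingsrud, Gruson, Peskine and Strømme [EGPS]; see also [HH].

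The argument also shows where to look for examples: on a threefold containing a *multiple* surface with a base point free pencil. In characteristic $p$ the Frobenius morphism extends sheaves from a surface to a thickening of it, and we borrow the use of such thickenings from [MK] and [MPR]. In characteristic zero the equation of a hypersurface can play the role of Frobenius.

Section 2 contains the definitions and the proof of the obstruction. Section 3 contains the construction, the resulting classification and the application to curves.

## 2. THE OBSTRUCTION THEOREM

In this section $X$ is a smooth complex projective variety of dimension $N\geq3$ with $b_2(X)=1$, whose Picard group is generated by an ample line bundle $\mathcal O(1)=\mathcal O(H)$. In particular $H^1(\mathcal O_X)=0$, and $H^1(\Omega^1_X)$ is spanned by the class of $H$. We denote by $T$ a smooth affine curve with a point $0$ and a local parameter $t$ at $0$. We shrink $T$ whenever convenient.

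**(2.1)** *Definition.* Let $V$ be a direct sum of two line bundles on $X$, and let $V_T$ be its pull-back to $X\times T$.

A *degeneration* of $V$ is a vector bundle $\mathcal E$ on $X\times T$ with $E_t\cong V$ for $t\ne0$. It is *trivial* if $E_0\cong V$.

A *presentation* of $\mathcal E$ is a homomorphism $M:\mathcal E\to V_T$ which is an isomorphism for $t\neq 0$. Its *length* is the order of vanishing of $\det M$ along $X\times\{0\}$.

A presentation is *mild* if there is no point $p\in X$ such that the restriction of $M$ to $\{p\}\times T$ is divisible by $t^2$. A degeneration is *mild* if it has a mild presentation.

Presentations exist by cohomology and base change. A split bundle of rank two is determined by its Chern classes, so the limit $E_0$ of a non trivial degeneration is indecomposable.

A presentation of length $n$ assigns to each $p\in X$ a submodule of colength $n$ of $\mathbb C[[t]]^2$. These submodules form a variety of dimension $n$, a Schubert variety of the affine Grassmannian. Those contained in $t^2\mathbb C[[t]]^2$ form a subvariety of dimension $n-4$, and mildness means that the image of $X$ misses it. In particular every presentation of length at most three is mild.

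**Theorem (2.2).** *If $X$ carries a non trivial mild degeneration, then $H^2(X,\Omega^1_X(-s))\neq0$ for some $s\geq2$.*

We first fix the notation for the proof. Let $\mathcal E$ be such a degeneration and let $M$ be a mild presentation of minimal length $n$. Then $n\geq1$. Write $M_0:E_0\to V$ for the restriction of $M$ to $t=0$. We have $M_0\ne0$, since otherwise $M/t$ would be a shorter mild presentation. Hence $M_0$ has generic rank one.

After a twist we may assume that the saturation of the image of $M_0$ is $\mathcal O_X$. It is spanned by a section
$$x=(x_0,x_1)\in H^0(V),\qquad V=\mathcal O(a_0)\oplus\mathcal O(a_1),$$
whose zero scheme $A$ contains no divisor.

Suppose that $A$ is empty. Then one of the $x_i$ is a nonzero constant, and we can choose the splitting of $V$ so that $x=(1,0)$. The second row of $M$ is then divisible by $t$, and dividing it by $t$ gives a shorter mild presentation. This is impossible. Therefore $A$ is a nonempty complete intersection of codimension two, and $a_0,a_1\geq1$. We set
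$$s=a_0+a_1\geq2,$$
and we let $B\subset X$ be the locus where $M_0$ vanishes. Outside $B$ the image of $M_0$ is a line subbundle of $V$, so $A\subseteq B$ as sets. In particular $B\neq\emptyset$, and hence $n\geq2$.

**Lemma (2.3).** *The locus $B$ contains no divisor.*

*Proof:* Regard $G=\operatorname{Coker}M$ as a sheaf on $X$. Its fibre at every point has dimension $n$, so it is locally free of rank $n$. Write $c_1(G)=cH$.

For $0\le i<n$ the sheaf $t^iG/t^{i+1}G$ is a rank one quotient of $\operatorname{Coker}M_0$. Modulo torsion it is therefore $V/\mathcal O_Xx\cong\mathcal I_A(s)$. Hence
$$c\geq ns. \tag{2.4}$$

Suppose that $B$ contains a prime divisor, and let $S$ be a desingularization of it. On $S\times T$ we have $M=tM'$, and by mildness $M'$ vanishes at no point of $S\times\{0\}$. There is an exact sequence
$$0\to\operatorname{Coker}M'\to G|_S\to V|_S\to0 .$$
If $n=2$, then $M'$ is invertible and $c=s$, against (2.4).

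If $n\geq3$, then $\operatorname{Coker}M'$ is an invertible module over $\mathcal O_S[t]/(t^{n-2})$. Its reduction modulo $t$ is a line bundle $Q$, which is a quotient of $V|_S$. By the exact sequence $Q$ is numerically equivalent to $qH$, where $q=(c-s)/(n-2)$, and $q>s$ by (2.4). On the other hand, since $Q$ is a quotient of $V|_S$, we have $(c_1(Q)-a_0H)(c_1(Q)-a_1H)=0$. As $\dim S\geq2$, this gives $q\in\{a_0,a_1\}$, a contradiction. ∎

We now define the third form. Near a point outside $B$ there is a section of $\mathcal E$ whose image is $x+t\eta$ modulo $t^2$, with $\eta$ a local section of $V$. Let $x+t\eta'$ be another choice. The exterior product of the two images is $t\,x\wedge(\eta'-\eta)$ modulo $t^2$, and it is divisible by $t^n$. So $x\wedge\eta$ does not depend on the choice. By Lemma (2.3) it extends to a section
$$z=x\wedge\eta\in H^0(X,\mathcal O(s)).$$

The next lemma is the local computation on which the proof rests. Behind it is the well known singularity of type $A_{n-1}$ of the Schubert variety (see [MOV]), but we give a direct proof.

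**Lemma (2.5).** *Let $p\in B$, let $\mathcal O$ be the ring of germs of holomorphic functions at $p$, and trivialize $\mathcal O(1)$ near $p$. After possibly exchanging $x_0$ and $x_1$, there are coprime non-units $a,b\in\mathcal O$, a unit $\varepsilon$ and elements $P_0,P_1\in\mathcal O$ such that*
$$x=\varepsilon\,(b,\ a^{n-1}+bP_0),\qquad z=\varepsilon^2(b^2P_1-a^{n-2}).$$

*Proof:* Write $M$ as a matrix over $\mathcal O\{t\}$. We are free to perform column operations. By mildness some entry vanishes to order exactly one on $\{p\}\times T$, and we may assume that it is the upper left one. By Weierstrass preparation, scaling the first column makes this entry $t+f$ with $f\in\mathcal O$. Scale the second column so that $\det M=t^n$. Dividing by $t+f$ and subtracting a multiple of the first column from the second, we obtain
$$M=\begin{pmatrix}t+f&g'\\ g+(t+f)P&W\end{pmatrix},$$
with $g,g'\in\mathcal O$ and $P=P_0+tP_1+\cdots\in\mathcal O\{t\}$. Since $p\in B$, the germs $f,g,g'$ vanish at $p$.

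Setting $t=-f$ in the determinant gives $gg'=-(-f)^n$. Consequently
$$W=g'P+\frac{t^n-(-f)^n}{t+f},$$
and all entries of $M_0$ lie in the ideal $(f,g,g')$. A common prime factor of $g$ and $g'$ would divide $f$, so it would define a divisor contained in $B$. By Lemma (2.3), $g$ and $g'$ are therefore coprime.

The ring $\mathcal O$ is factorial and its units have $n$-th roots. Hence $g=a^n$, $f=ab$ and $g'=\pm b^n$, with $a,b$ coprime non-units. The first column of $M$ is then
$$a\,(b,\ a^{n-1}+bP_0)+t\,(1,\ P_0+abP_1)\pmod{t^2}.$$
The entries of the vector $(b,a^{n-1}+bP_0)$ are coprime, which gives the formula for $x$. Where $a\neq0$ we may take $\eta=\varepsilon a^{-1}(1,P_0+abP_1)$, which gives the formula for $z$. ∎

If $n=2$, Lemma (2.5) shows that $z$ vanishes nowhere on $A$. This is absurd, because $\dim A\geq1$ and $s>0$. Hence $n\geq3$. The lemma also shows that $z\neq0$, and we let $R\in|sH|$ be its zero scheme. It may be reducible and non reduced.

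**Lemma (2.6).** *With the above notation we have:*

*(i) the scheme $D=A\cap R$ is a Cartier divisor on $R$, and $x$ defines a subbundle $\mathcal O_R(D)\subset V|_R$;*

*(ii) in any local trivialization of $\mathcal O(1)$, the form $\omega=x_0\,dx_1-x_1\,dx_0$ restricts to a section of $\Omega^1_X|_R(-2D)$.*

*Proof:* There is nothing to prove outside $A$. At a point of $A$ we use Lemma (2.5). The germs $b$ and $z$ are coprime, so $b$ is not a zero divisor on $R$. On $R$ we have $a^{n-2}=b^2P_1$, and so
$$x=\varepsilon b\,(1,\ P_0+abP_1).$$
This proves (i), with $b$ a local equation of $D$. For (ii), observe that
$$\omega=\varepsilon^2\big(b^2dP_0+(n-1)a^{n-2}b\,da-a^{n-1}db\big)$$
has its coefficients in the ideal $(b^2,a^{n-2})=(b^2,z)$. ∎

*Proof of Theorem (2.2):* Suppose that $H^2(X,\Omega^1_X(-s))=0$.

Consider the $\mathbb C^*$-bundle over $X$ on which the sections of $\mathcal O(m)$ are the functions of weight $m$. Let $\mathcal P$ be the sheaf on $X$ of invariant 1-forms on this bundle. It is the Atiyah extension
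$$0\to\Omega^1_X\to\mathcal P\to\mathcal O_X\to0, \tag{2.7}$$
whose connecting map sends $1$ to a nonzero multiple of the class of $H$. Thus $H^1(\mathcal P)=0$. By our assumption and Kodaira vanishing we also have $H^2(\mathcal P(-s))=0$. It follows that
$$H^1(R,\mathcal P|_R)=0 .$$

*Claim* (2.8). *Let $\nu:\widetilde R\to R$ be a desingularization of an irreducible component of $R_{\rm red}$. Then $\nu^*D$ is numerically equivalent to $a_0\nu^*H$ or to $a_1\nu^*H$.*

Granting the claim, we add over the components of $R$, counted with their multiplicities, and obtain
$$D\cdot H^{N-2}\ \geq\ \min(a_0,a_1)\,(a_0+a_1)\,H^N\ >\ a_0a_1H^N=A\cdot H^{N-2}.$$
This is impossible, since $D$ is a closed subscheme of $A$. So it remains to prove the claim.

*Proof of Claim (2.8):* Let $U_i\subset R$ be the open set where $x_i$ generates the ideal of $D$. By Lemma (2.6)(i) we have $R=U_0\cup U_1$. Consider the rational section
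$$\theta=d\log x_1-d\log x_0$$
of $\mathcal P$. If $\xi$ is a local generator of $\mathcal O(1)$, then in the corresponding trivialization
$$\theta=\frac{\omega}{x_0x_1}+(a_1-a_0)\,d\log \xi .$$
In particular $x_0x_1\theta$ is a regular section of $\mathcal P(s)$. On $U_0\cap U_1$ the product $x_0x_1$ is an equation of $2D$. By Lemma (2.6)(ii), the restriction of $x_0x_1\theta$ to $U_0\cap U_1$ is therefore $x_0x_1\theta_R$, for a unique regular section $\theta_R$ of $\mathcal P|_R$. This is a Čech cocycle, and its class vanishes because $H^1(R,\mathcal P|_R)=0$.

Let $\widetilde{\mathcal P}$ be the Atiyah extension of $\nu^*\mathcal O(1)$ on $\widetilde R$. Pull-back of forms gives a map $\nu^*\mathcal P\to\widetilde{\mathcal P}$, and we compute the image of $\theta_R$ under it.

Cover $\widetilde R$ by open sets $W_\alpha$, each mapping into some $U_{i(\alpha)}$ and carrying a generator $\xi_\alpha$ of $\nu^*\mathcal O(1)$. Then $f_\alpha=x_{i(\alpha)}/\xi_\alpha^{a_{i(\alpha)}}$ is a local equation of $\nu^*D$. The image of $\theta_R$ is the cocycle $d\log x_{i(\beta)}-d\log x_{i(\alpha)}$, as one sees on the dense open set $\widetilde R\setminus\nu^{-1}(A)$. It differs from $d\log(f_\beta/f_\alpha)$ by the coboundary of the regular sections $a_{i(\alpha)}\,d\log\xi_\alpha$.

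Hence the Chern class of $\nu^*D$ lies in the kernel of $H^1(\Omega^1_{\widetilde R})\to H^1(\widetilde{\mathcal P})$. By the analogue of (2.7) on $\widetilde R$, it equals $\lambda\,\nu^*H$ for some $\lambda\in\mathbb C$.

Finally, by Lemma (2.6)(i) the bundle $\nu^*V(-\nu^*D)$ has a nowhere vanishing section. So its second Chern class $(a_0-\lambda)(a_1-\lambda)\,\nu^*H^2$ is zero. Since $\dim\widetilde R\geq2$, we get $\lambda\in\{a_0,a_1\}$. This proves Claim (2.8), and with it Theorem (2.2). ∎

**Corollary (2.9).** *Let $X\subset\mathbb P^{N+1}$ be a smooth complex hypersurface of degree $d$, with $N\geq3$. If $N\geq4$ or $d\leq2$, then every mild degeneration on $X$ is trivial. In particular this holds on $\mathbb P^3$.*

*Proof:* By the Lefschetz theorem $X$ satisfies our standing hypotheses. Let $s\geq2$. If $N\geq4$, then $H^2(\Omega^1_X(-s))=0$ by the Akizuki–Nakano vanishing theorem.

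If $N=3$, this group is dual to $H^1(T_X(s+d-5))$. By the Euler and normal bundle sequences, the latter is the part of degree $s+2d-5$ of the Jacobian ring of $X$. The Jacobian ring is zero for $d=1$. For $d=2$ it is concentrated in degree zero, while $s+2d-5\geq1$. In all cases Theorem (2.2) applies. ∎

## 3. HYPERSURFACES WITH INDECOMPOSABLE LIMITS

The following construction works over any algebraically closed field, where Definition (2.1) keeps its meaning.

**Proposition (3.1).** *Let $X$ be a smooth projective threefold whose Picard group is generated by an ample line bundle $\mathcal O(1)$. Let $a_0,a_1,e\geq1$ and $k\geq2$ be integers with $s:=a_0+a_1=(k-1)e$, and set $V=\mathcal O(a_0)\oplus\mathcal O(a_1)$. Suppose that there are sections $x\in H^0(V)$ and $y\in H^0(V(e))$ without common zeros, and a nonzero section $\zeta\in H^0(\mathcal O(e))$, such that*
$$x\wedge y=x_0y_1-x_1y_0=\zeta^k .$$
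*Then $V$ has a degeneration $\mathcal E$ with a mild presentation of length $k+1$, for which $H^0(E_0(-s))\ne0$ and $H^1(E_0(-s))\neq0$. In particular $E_0$ is indecomposable.*

*Proof:* Set $T=\mathbb A^1$, $n=k+1$ and $w=\zeta x+ty$. Define
$$\mathcal E=\{\,f\in V_T\ :\ f\wedge w\equiv0\pmod{t^n}\,\},$$
and let $M$ be the inclusion of $\mathcal E$ in $V_T$. It is an isomorphism for $t\neq0$. We exhibit a basis of $\mathcal E$ near each point $(p,0)$, after trivializing $\mathcal O(1)$ near $p$.

(a) Suppose that $x(p)\neq0$. Choose a local frame $x,v$ of $V$ with $x\wedge v=1$. Then $y=cx+\zeta^kv$ for some function $c$, and
$$w=\tau x+t\zeta^kv,\qquad\tau=\zeta+ct .$$
Since $\zeta\equiv-ct$ modulo $\tau$, we can write $t\zeta^k=\tau q+(-c)^kt^n$, with $q$ divisible by $t$. Thus $w\equiv\tau(x+qv)$ modulo $t^n$. Now $\tau$ is not a zero divisor modulo $t^n$, because $\zeta\neq0$. Hence $x+qv$ and $t^nv$ form a basis of $\mathcal E$. At $t=0$ their images are $x$ and $0$.

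(b) Suppose that $y(p)\ne0$. Choose a local frame $y,v$ of $V$ with $v\wedge y=1$. Then $x=cy+\zeta^kv$ for some function $c$, and
$$w=\tau y+\zeta^nv,\qquad\tau=t+c\zeta .$$
Let $q=(t^n-(-c\zeta)^n)/\tau$ and $w'=(-c)^ny-qv$, so that $w'\wedge w=-t^n$. If $f\wedge w=rt^n$, then $(f+rw')\wedge w=0$. Since $\tau$ and $\zeta^n$ are coprime, $f+rw'$ is then a multiple of $w$. Hence $w$ and $w'$ form a basis of $\mathcal E$. At $t=0$ their images are $\zeta x$ and $-(-c)^kx$.

Therefore $\mathcal E$ is locally free and $M$ has length $n$. The matrix of $M$ has the entry $1$ in case (a) and the entry $t+c\zeta$ in case (b), so $M$ is mild.

By (a) and (b), the image of $M_0$ is $\mathcal J\cdot x$, where $\mathcal J$ is an ideal sheaf which is trivial outside the zero locus of $x$. This locus contains no surface, because $y_0$ and $y_1$ would have a common zero on it. So $c_1(\mathcal J)=0$. The kernel of $M_0$ is reflexive of rank one, hence a line bundle, and we get an exact sequence
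$$0\to\mathcal O(s)\to E_0\to\mathcal J\to0 .$$
Thus $H^0(E_0(-s))\neq0$, whereas $H^0(V(-s))=0$. So $E_0\not\cong V$, and $E_0$ is indecomposable. If $H^1(E_0(-s))$ were zero, the sections of $E_0(-s)$ would extend to the nearby fibres, which is impossible. ∎

Some data to which the proposition applies are collected below. In all of them $a_0=a_1$, so a twist of $\mathcal E$ is a degeneration of the trivial bundle.

**Table (3.2)**

| $X$ | $a_0=a_1$ | $e$ | $k$ | length |
|---|---|---|---|---|
| smooth cubic threefold with a triple line | $1$ | $1$ | $3$ | $4$ |
| Fermat threefold of odd degree $d\geq3$ | $(d-1)/2$ | $1$ | $d$ | $d+1$ |
| Fermat threefold of even degree $d\geq4$ | $(d-2)/2$ | $2$ | $d/2$ | $d/2+1$ |
| double cover of $\mathbb P^3$ branched along the Fermat quartic | $1$ | $2$ | $2$ | $3$ |
| $\mathbb P^3$ in characteristic $p$ | $p(p-1)$ | $2p$ | $p$ | $p+1$ |

The first four rows are over $\mathbb C$. In the first row some plane $\{x_0=x_1=0\}$ cuts $X$ in three times a line, so the equation of $X$ can be written $x_0y_1-x_1y_0=\zeta^3$. A common zero of $x$ and $y$ on $X$ would be a singular point. The next three rows come from the factorization used in the proof of the following theorem. The last row is explained in Remark (3.5).

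**Theorem (3.3).** *Let $N\geq3$ and $d\geq1$, and work over $\mathbb C$. Then we have:*

*(i) some smooth hypersurface of degree $d$ in $\mathbb P^{N+1}$ carries a non trivial mild degeneration if and only if $N=3$ and $d\geq3$;*

*(ii) if $e$ divides $d$ and $a_0,a_1\geq1$ satisfy $a_0+a_1=d-e$, then on the Fermat threefold of degree $d$ the bundle $\mathcal O(a_0)\oplus\mathcal O(a_1)$ has a mild degeneration with indecomposable limit;*

*(iii) on the Fermat threefold of every degree $d\geq3$, the trivial bundle of rank two specializes to an indecomposable bundle.*

*Proof:* Let $X$ be defined by $u_0^d+\cdots+u_4^d=0$. To prove (ii) set $k=d/e$, so that $k\geq2$ and $a_0+a_1=(k-1)e$. Choose factorizations into binary forms
$$u_0^d+u_1^d=x_0y_1,\qquad u_2^d+u_3^d=-x_1y_0,$$
with $\deg x_i=a_i$. Then $\deg y_i=a_i+e$. Let $\zeta=\rho u_4^e$, where $\rho^k=-1$. On $X$ we have $x_0y_1-x_1y_0=\zeta^k$.

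The form $u_0^d+u_1^d$ has distinct roots, so $x_0=y_1=0$ implies $u_0=u_1=0$. In the same way $x_1=y_0=0$ implies $u_2=u_3=0$. Hence $x$ and $y$ have no common zero on $X$, and Proposition (3.1) gives (ii).

For (iii), take $e=1$ if $d$ is odd and $e=2$ if $d$ is even. Apply (ii) with $a_0=a_1=(d-e)/2$ and twist. Part (i) follows from these examples and Corollary (2.9). ∎

We can now return to curves.

**Corollary (3.4).** *Let $X\subset\mathbb P^4$ be the complex Fermat threefold of degree $d\geq3$, or a smooth complex cubic threefold with a triple line. For every sufficiently large $m$ there is a smooth family of curves $C_t\subset X$ such that, for $t\neq0$, the curve $C_t$ is the complete intersection of $X$ with two hypersurfaces of degree $m$, while $C_0$ is not projectively normal. In particular $C_0$ is a complete intersection neither in $X$ nor in $\mathbb P^4$.*

*Proof:* By Proposition (3.1) and Table (3.2) there are a degeneration $\mathcal F$ of $\mathcal O_X^{\oplus2}$ and an integer $j$ with $H^1(F_0(j))\neq0$.

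For $m$ large, $F_0(m)$ is globally generated and $H^1(F_0(m))=0$. A general section of $F_0(m)$ therefore vanishes along a smooth curve $C_0$, and it extends to a section of $\mathcal F(m)$. After shrinking $T$, the zero scheme of the extension is smooth over $T$. For $t\ne0$ its fibre $C_t$ is cut out on $X$ by two forms of degree $m$.

The line bundles on $X$ have no intermediate cohomology. So the Koszul sequence
$$0\to\mathcal O_X(-2m)\to F_0(-m)\to\mathcal I_{C_0/X}\to0$$
gives
$$H^1(\mathcal I_{C_0/\mathbb P^4}(m+j))\cong H^1(\mathcal I_{C_0/X}(m+j))\cong H^1(F_0(j))\neq0 .$$
Hence $C_0$ is not projectively normal. ∎

**(3.5)** *Remark.* The hypothesis on the characteristic in Theorem (2.2) is necessary. On $\mathbb P^3$ in characteristic $p$, take forms $\alpha_0,\alpha_1$ of degree $p-1$ and $\beta_0,\beta_1$ of degree $p+1$, without common zeros. Then $x_i=\alpha_i^p$, $y_i=\beta_i^p$ and $\zeta=\alpha_0\beta_1-\alpha_1\beta_0$ satisfy $x\wedge y=\zeta^p$. Proposition (3.1) thus recovers the existence of indecomposable limits on $\mathbb P^3$ in positive characteristic, which is due to Mohan Kumar [MK], and shows that they can be mild. By Corollary (2.9) there is no mild example over $\mathbb C$.

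**(3.6)** *Remark.* If Peskine's question has a negative answer on the complex $\mathbb P^3$, then every presentation of the corresponding degeneration is divisible by $t^2$ over some point of $\mathbb P^3$, and so has length at least four. Lemma (2.5) does not apply at such a point, and the pencil $(x_0:x_1)$ may have a base point on $R$ there. We do not know whether this case occurs.
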